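\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,hypertexnames=false]{hyperref}
\usepackage{thm-restate}

\setlist[itemize]{itemsep=0pt}
\setlist[enumerate]{itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\pbra}[1]{\left( #1 \right)}
\newcommand{\tvdist}[1]{\left\| #1 \right\|_{\mathsf{TV}}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
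\newcommand{\ib}{\mathbf{i}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}

\title{A Simpler Proof of the Advantage of Adaptivity\\ for Sampling with Cell Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of the $2$-vs-$\widetilde{\Omega}(N)$ separation between adaptive and non-adaptive cell-probe sampling due to Byramji, Kane, Morris, and Ostuni (RANDOM '26).
    Their proof combines a hybrid argument, a case analysis, two concentration inequalities, and a union bound over restrictions.
    We replace all of these by estimating one entropy from above and from below, using the chain rule.
    The argument is self-contained and recovers the full quantitative lower bound for the same distribution, with explicit constants and a better exponent in one of the error terms.
\end{abstract}

\section{Introduction}

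A sampling problem asks for an algorithm that turns uniform randomness into a prescribed distribution.
Lower bounds for such problems have been studied systematically since the work of Viola \cite{Vio12}, in part because they imply lower bounds for succinct data structures.

This paper concerns the \emph{cell-probe} model.
The randomness is stored in $m$ independent cells, each uniform over $[N] \coloneqq \{1,\dots,N\}$, with no bound on $m$.
A sampler is a map $f\colon [N]^m \to \bin^N$, and its output distribution is denoted $f(\Ub_{[N]}^m)$.
Each output bit is computed by probing a few cells.
The probes are \emph{adaptive} if their locations may depend on the contents seen so far.
If instead each output bit is determined by a fixed set of at most $d$ cells, then $f$ is called \emph{$d$-local}.

Viola \cite{Vio20,Vio23} asked whether adaptive probes are more powerful for sampling, and proposed a candidate distribution that has a two-probe adaptive sampler.
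Yu and Zhan \cite{YZ24} showed that this candidate needs locality $\Omega(\log N/\log\log N)$.
Alekseev, G\"o\"os, Myasnikov, Riazanov, and Sokolov \cite{AGMRS26} then proved that random permutations need locality $N^{\Omega(1)}$, whereas $O(\log^2 N)$ adaptive probes approximate them by a result of Czumaj \cite{Czu15}.
Finally, Byramji, Kane, Morris, and Ostuni \cite{BKMO26} obtained a separation of $2$ against $\widetilde{\Omega}(N)$, which is the largest possible up to logarithmic factors.

We give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BKMO26}, with explicit constants}]\label{thm:separation}
    Let $0 < \eps \le 1$.
    For infinitely many $N$, there is an explicit distribution $\Db_1$ over $\bin^N$ that has an exact sampler making two adaptive probes to uniform cells over $[N]$, while every $N^{1-\eps}$-local $f\colon [N]^m \to \bin^N$ satisfies
    \[
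        \tvdist{f(\Ub_{[N]}^m) - \Db_1} \ge 1 - 2^{-N^{\eps/8}}.
    \]
    Also, for infinitely many $N$, there is an explicit distribution $\Db_2$ over $\bin^N$ that has such a two-probe sampler, while every $(N/\log^8 N)$-local $g\colon [N]^m \to \bin^N$ satisfies
    \[
        \tvdist{g(\Ub_{[N]}^m) - \Db_2} \ge 1 - 2^{-(\log^2 N)/4}.
    \]
\end{theorem}

The restriction $\eps \le 1$ loses nothing, since a larger $\eps$ only shrinks the class of samplers.
The hard distribution is the one introduced in \cite{BKMO26}.
It consists of a random string, several random cyclic shifts of that string, and the amounts of the shifts.

\begin{definition}[Distribution $\Db_{n,\ell}$ \cite{BKMO26}]\label{def:D}
    Fix an integer $\ell \ge 1$ and a power of two $n \ge 2$.
    Choose a string $\xb \in \bin^n$ and a \emph{shift vector} $\ib = (\ib^{(1)},\dots,\ib^{(\ell)}) \in [n]^\ell$ uniformly and independently.
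    For $j \in [\ell]$ and $k \in [n]$, put $\yb^{(j)}_k = \xb_{k+\ib^{(j)}}$, with positions taken modulo $n$.
    Then $\Db_{n,\ell}$ is the law of $(\ib,\xb,\yb^{(1)},\dots,\yb^{(\ell)})$, where each shift is written with $\log n$ bits.
\end{definition}

For completeness, we recall the adaptive sampler from \cite{BKMO26}.

\begin{claim}\label{clm:adaptive}
    If $n$ divides $N$, then $\Db_{n,\ell}$ has an exact sampler making two adaptive probes to uniform cells over $[N]$.
\end{claim}
\begin{proof}
    Give each $\ib^{(j)}$ its own cell, read modulo $n$, and each $\xb_k$ its own cell, read modulo $2$.
    These values are uniform and independent.
    The bit $\yb^{(j)}_k$ probes the cell of $\ib^{(j)}$ and then the cell of $\xb_{k+\ib^{(j)}}$.
\end{proof}

The substance of Theorem~\ref{thm:separation} is the non-adaptive lower bound, which we prove in the following form.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
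    Let $\ell, m \ge 1$ and $N \ge 2$ be integers, let $n \ge 2$ be a power of two, and let $d \ge 1$ be a real number with $d\ell \log(n) \log(N) \le n/4$.
    Then every $d$-local $f\colon [N]^m \to \bin^{\ell \log(n) + (\ell+1)n}$ satisfies
    \[
        \tvdist{f(\Ub_{[N]}^m) - \Db_{n,\ell}} \ge 1 - \max\left\{ 2^{-n/(36 \ell d \log N)},\ 4d \pbra{\frac{8d\log N}{n}}^{\ell} \right\}.
    \]
\end{restatable}

\begin{remark}\label{rmk:strength}
    Theorem~\ref{thm:lower} implies the main technical result of Byramji et al.\ \cite[Theorem 1.5]{BKMO26} for all values of the parameters.
    That result bounds the same distance from below by
    \[
        1 - \exp\pbra{-\Omega\pbra{\frac{n}{\ell^2 d \log N}}} - d\pbra{\frac{\Theta(d\log N)}{n}}^{\ell} - \exp\big(d\ell\log(n)\log(N) - \Omega(n)\big).
    \]
    Take the constant in $\Theta(\cdot)$ to be $32$, and take the final $\Omega(n)$ to be $n/4$.
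    If $d\ell\log(n)\log(N) > n/4$, then this expression is negative and there is nothing to prove.
    Otherwise Theorem~\ref{thm:lower} applies, and it gives the bound with $\ell$ in place of $\ell^2$ and without the last term.
\end{remark}

\paragraph{Relation to Earlier Proofs.}
We keep two combinatorial steps from \cite{BKMO26} and prove them again below.
One is the choice of a small set of cells to condition on.
The other is the estimate showing that output bits which must agree rarely all probe a common cell outside that set (Claim~\ref{clm:covered}).

From there, the proof in \cite{BKMO26} constructs a distinguishing event.
It sorts the shift vectors into good and bad ones, proves a dichotomy for each group of bits by a hybrid argument, and handles the two resulting cases with the Chernoff bound and the read-$k$ tail bound of Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS15}, which in turn rests on Shearer's lemma.
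It then takes a union bound over all restrictions.
Our proof needs none of these steps.
In their place it uses a change of measure and one elementary entropy inequality (Claim~\ref{clm:entropy}).

These tools have precedents.
Reweighting the input according to the common mass of the sampler and the target is the change of measure that Zhong \cite{Zho26} used for polynomial sources, and Viola \cite{Vio23} used a related conditioning for cell-probe samplers.
The entropy of the output also plays a central role in \cite{AGMRS26}.
Bounding a probability by the entropy lost upon conditioning is the method of \cite{GLSS15}, and our use of the chain rule follows the proof of Shearer's lemma presented there and attributed to Radhakrishnan.
For independent cells, Claim~\ref{clm:entropy} says that identical non-constant random variables must share a source of randomness, which is a case of the common ancestor theorem of Steudel and Ay \cite{SA15}.
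Our contribution is the form of this inequality for dependent cells, together with the observation that it can be summed over all the groups of bits to give the lower bound directly.

\medskip

Both parts of Theorem~\ref{thm:separation} follow from a single setting of $d$ in Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:separation} (assuming Theorem~\ref{thm:lower})]
    Let $n$ be a large power of two, let $\ell$ be an integer with $\log n \le \ell \le n/4$, and put $N = 4\ell n \le n^2$.
    Pad $\Db_{n,\ell}$ with zeros to length $N$.
    By Claim~\ref{clm:adaptive}, the padded distribution has an exact two-probe sampler.
    Discarding the padded coordinates increases neither locality nor distance, so lower bounds for $\Db_{n,\ell}$ carry over to it.
    Set
    \[
        d = \frac{n}{36\ell^2\log N} = \frac{N}{144\ell^3\log N}.
    \]
    Then $d\ell\log(n)\log(N) \le n/36$, so Theorem~\ref{thm:lower} applies provided that $d \ge 1$.
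    The first term in the maximum equals $2^{-\ell}$.
    The second is at most $2^{-\ell}$, because $4d \le n \le 2^\ell$ and $8d\log(N)/n \le 1/4$.
    Hence every $d$-local sampler is at distance at least $1 - 2^{-\ell}$.

    For $\Db_1$, choose $\ell = \lceil n^{\eps/4}\rceil$.
    For large $n$, this gives $d \ge N^{1-\eps}$ and $\ell \ge N^{\eps/8}$.
    For $\Db_2$, choose $\ell = \log^2 n$.
    For large $n$, this gives $d \ge N/\log^8 N$ and $\ell \ge (\log^2 N)/4$.
\end{proof}

Section~\ref{sec:prelim} lists the basic facts that we use, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and random variables and distributions are set in bold.
For a tuple $\Xb = (\Xb_c)_{c \in T}$ indexed by integers, $\Xb_A$ consists of the coordinates in $A \subseteq T$, and $\Xb_{<c}$ consists of those with index less than $c$.

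\paragraph{Cell-Probe Samplers.}
Given a $d$-local function, we fix for each output bit a set of at most $d$ cells that determine it.
We say that the bit \emph{probes} these cells.

\paragraph{Probability.}
All random variables take finitely many values.
The total variation distance between distributions $\Pb$ and $\Qb$ is
\[
    \tvdist{\Pb - \Qb} = \frac12\sum_z |\Pb(z) - \Qb(z)| = 1 - \sum_z \min\{\Pb(z),\Qb(z)\}.
\]
We call the last sum the \emph{overlap} of $\Pb$ and $\Qb$.
We say that $\Xb$ \emph{determines} $\Zb$ if $\Zb = h(\Xb)$ with probability one for some function $h$.

\paragraph{Entropy.}
We write $H$ for Shannon entropy, and use only the following textbook properties (see \cite[Chapter 2]{CT06}).
\begin{itemize}
    \item If $\Xb$ takes at most $K$ values, then $H(\Xb) \le \log K$.
    If every value has probability at most $q$, then $H(\Xb) \ge \log(1/q)$.
    \item The chain rule: $H(\Xb,\Yb \mid \Zb) = H(\Xb \mid \Zb) + H(\Yb \mid \Xb,\Zb)$.
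    In particular, if $\Xb$ determines $\Zb$, then $H(\Zb) = H(\Xb) - H(\Xb \mid \Zb)$.
    \item Conditioning does not increase entropy: $0 \le H(\Yb \mid \Xb,\Zb) \le H(\Yb \mid \Zb)$.
    With the chain rule, this shows that the entropy of a tuple is at most the sum of the entropies of its coordinates.
\end{itemize}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:proof}

We begin by recalling the statement.

\thmlower*

The idea is as follows.
If the overlap is $\delta$, then we can reweight the input so that the output is always in the support of $\Db_{n,\ell}$, while the input and the string $\xb$ are each within $\log(1/\delta)$ bits of full entropy.
Every bit of $\xb$ is then computed at $\ell+1$ output positions.
Once a few cells are fixed, these positions typically have no cell in common, so the bit can be random only to the extent that their cells are dependent.
Dependence costs entropy, and each cell is charged by few positions.
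This forces $\log(1/\delta)$ to be large.

\paragraph{Reweighting the Input.}
Write $\Fb = f(\Ub_{[N]}^m)$ and $\Db = \Db_{n,\ell}$, and let $\delta = 1 - \tvdist{\Fb - \Db}$ be their overlap.
We may assume that $\delta > 0$.
Put $L = \log(1/\delta)$.
Draw a string $z$ with probability $\min\{\Fb(z),\Db(z)\}/\delta$, and let $\Rb$ be a uniformly random element of $f^{-1}(z)$.
Since $|f^{-1}(z)| = N^m\,\Fb(z)$, for all $r$ and $z$ we have
\begin{equation}\label{eq:domination}
    \Pr[\Rb = r] \le \frac{N^{-m}}{\delta}
    \qquad\text{and}\qquad
    \Pr[f(\Rb) = z] \le \frac{\Db(z)}{\delta}.
\end{equation}
From now on, $\ib,\xb,\yb^{(1)},\dots,\yb^{(\ell)}$ denote the parts of $f(\Rb)$.
We also put $\yb^{(0)} = \xb$ and $\ib^{(0)} = 0$.
By \eqref{eq:domination}, $f(\Rb)$ always lies in the support of $\Db$, so
\begin{equation}\label{eq:copies}
    \xb_u = \yb^{(j)}_{u - \ib^{(j)}} \qquad\text{for all } u \in [n] \text{ and } 0 \le j \le \ell.
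\end{equation}
Also by \eqref{eq:domination}, each value of $\Rb$ has probability at most $N^{-m}/\delta$, and each value of $\xb$ has probability at most $2^{-n}/\delta$.
Therefore
\begin{equation}\label{eq:high}
    H(\Rb) \ge m\log N - L
    \qquad\text{and}\qquad
    H(\xb) \ge n - L.
\end{equation}
The rest of the proof is an upper bound on $H(\xb)$.

\paragraph{Shared Cells.}
Put $t = 8\ell d\log N$.
Following \cite{BKMO26}, let $S$ consist of the cells probed by some bit of the shift vector, together with the cells probed by more than $t$ of the other $(\ell+1)n$ output bits.
Counting probes and using the hypothesis on $d$ gives
\begin{equation}\label{eq:S}
    H(\Rb_S) \le |S|\log N \le \pbra{d\ell\log n + \frac{d(\ell+1)n}{t}}\log N \le \frac n4 + \frac n4 = \frac n2.
\end{equation}
Let $T = [m]\setminus S$.
For $0 \le j \le \ell$ and $k \in [n]$, let $A_{j,k}$ be the set of cells in $T$ probed by $\yb^{(j)}_k$.
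Each cell belongs to $A_{j,k}$ for at most $t$ pairs $(j,k)$.
Call $u \in [n]$ \emph{covered} if $\bigcap_{j=0}^{\ell} A_{j,u-\ib^{(j)}} \neq \emptyset$.
This event depends only on the shift vector.

\begin{claim}\label{clm:covered}
    Each $u \in [n]$ is covered with probability at most $p/\delta$, where $p = d\pbra{\frac{t}{\ell n}}^{\ell} = d\pbra{\frac{8d\log N}{n}}^{\ell}$.
\end{claim}
\begin{proof}
    By \eqref{eq:domination}, it suffices to show that the probability is at most $p$ when the shifts are uniform and independent, as they are under $\Db$.
    Fix one of the at most $d$ cells in $A_{0,u}$, and suppose that $a_j$ bits of $\yb^{(j)}$ probe it.
    This cell lies in $A_{j,u-\ib^{(j)}}$ for all $j \in [\ell]$ with probability $\prod_{j=1}^{\ell}(a_j/n)$.
    As $\sum_j a_j \le t$, the AM--GM inequality bounds the product by $(t/(\ell n))^\ell$.
    Now sum over the cells in $A_{0,u}$.
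\end{proof}

\paragraph{Agreement Costs Entropy.}
The next claim handles the positions that are not covered.
It makes no independence assumption.

\begin{claim}\label{clm:entropy}
    Let $\Xb$ be any random element of $[N]^T$, and put $\Delta_c = \log N - H(\Xb_c \mid \Xb_{<c}) \ge 0$ for $c \in T$.
    Suppose that $A_0,\dots,A_\ell \subseteq T$ satisfy $\bigcap_j A_j = \emptyset$, and that each $\Xb_{A_j}$ determines the same random variable $\Zb$.
    Then
    \[
        H(\Zb) \le \sum_{j=0}^{\ell}\sum_{c \in A_j}\Delta_c.
    \]
\end{claim}
\begin{proof}
    Put $w_c = H(\Xb_c \mid \Xb_{<c}) - H(\Xb_c \mid \Xb_{<c},\Zb) \ge 0$.
    By the chain rule,
    \[
        \sum_{c \in T} w_c = H(\Xb) - H(\Xb \mid \Zb) = H(\Zb).
    \]
    Let $A$ be one of the sets $A_j$.
    Expanding $H(\Xb_A \mid \Zb)$ by the chain rule, and then conditioning each term on all earlier coordinates of $\Xb$, we get
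    \[
        H(\Zb) = H(\Xb_A) - H(\Xb_A \mid \Zb)
        \le \sum_{c \in A}\big(\log N - H(\Xb_c \mid \Xb_{<c},\Zb)\big)
        = \sum_{c \in A}(\Delta_c + w_c).
    \]
    Together, the two displays show that $\sum_{c \in T \setminus A_j} w_c \le \sum_{c \in A_j}\Delta_c$ for every $j$.
    Sum these inequalities over $j$.
    Every $c \in T$ lies outside some $A_j$, so the left sides add up to at least $\sum_{c \in T} w_c = H(\Zb)$.
\end{proof}

\paragraph{Bounding the Overlap.}
Condition on $\Rb_S = \rho$, for any $\rho$ of positive probability.
This fixes the shift vector, and with it the number $C(\rho)$ of covered positions.
Let $\Xb$ be $\Rb_T$ under this conditioning, and define $\Delta_c$ as in Claim~\ref{clm:entropy}.

For a covered $u$, the bit $\xb_u$ has entropy at most $1$.
For any other $u$, the identity \eqref{eq:copies} lets us apply Claim~\ref{clm:entropy} with $\Zb = \xb_u$ and $A_j = A_{j,u-\ib^{(j)}}$.
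The numbers $\Delta_c$ do not depend on $u$, and each pair $(j,k)$ is used by at most one $u$.
Summing over $u$ therefore gives
\begin{align*}
    H(\xb \mid \Rb_S = \rho)
    &\le C(\rho) + \sum_{j=0}^{\ell}\sum_{k=1}^{n}\sum_{c \in A_{j,k}}\Delta_c \\
    &\le C(\rho) + t\sum_{c \in T}\Delta_c \tag{each cell appears at most $t$ times} \\
    &= C(\rho) + t\big(|T|\log N - H(\Rb_T \mid \Rb_S = \rho)\big). \tag{chain rule}
\end{align*}
Now average over $\rho$ drawn from the law of $\Rb_S$.
The mean of $C(\rho)$ is at most $np/\delta$ by Claim~\ref{clm:covered}.
Moreover, \eqref{eq:high} and $H(\Rb_S) \le |S|\log N$ give
\[
    H(\Rb_T \mid \Rb_S) = H(\Rb) - H(\Rb_S) \ge |T|\log N - L.
\]
Hence $H(\xb \mid \Rb_S) \le np/\delta + tL$.
Combining this with \eqref{eq:high} and \eqref{eq:S}, we obtain
\[
    n - L \le H(\xb) \le H(\Rb_S) + H(\xb \mid \Rb_S) \le \frac n2 + \frac{np}{\delta} + tL.
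\]
So at least one of $np/\delta$ and $(t+1)L$ is at least $n/4$, which means that
\[
    \delta \le \max\left\{2^{-n/(4(t+1))},\ 4p\right\}.
\]
Since $t + 1 \le 9\ell d\log N$, this is the bound stated in Theorem~\ref{thm:lower}. \qed

\end{document}
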